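\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}

\numberwithin{equation}{section}

\title{All representations of countable nilpotent groups generate UCT C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eckhardt and Gillaspy that primitive quotients of the C*-algebra of a finitely generated nilpotent group satisfy the universal coefficient theorem. The proof is an induction on the Hirsch number in which one averages over the powers of a single group element. It uses no traces or character theory, and it yields the same conclusion for every quotient of the C*-algebra of every countable nilpotent group.
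\end{abstract}

\maketitle

\section{Introduction}
For a unitary representation $\pi$ of a discrete group $G$, write $C^*_\pi(G)$ for the closed linear span of $\pi(G)$. Eckhardt and Gillaspy \cite{EG} proved that this C*-algebra satisfies the universal coefficient theorem (UCT) of Rosenberg and Schochet \cite{RS} whenever $G$ is finitely generated and nilpotent and $\pi$ is irreducible. This was the last hypothesis needed to classify these algebras by their Elliott invariants. The purpose of this note is to give a simpler proof of their theorem.

The argument in \cite{EG} runs through the character theory of nilpotent groups, due to Howe \cite{Howe} and to Carey and Moran \cite{CM}. One theorem from \cite{CM} replaces $\pi$ by the GNS representation of an extreme trace. A second shows that, after dividing out the kernel of $\pi$, this trace vanishes on all infinite conjugacy classes. Three lemmas on finite conjugacy classes, which draw on results of Baer and Mal'cev, then lead to a description of $C^*_\pi(G)$ as an iterated crossed product of a Type I algebra by $\Z$. Eckhardt \cite{Eck} later gave a proof which also covers virtually nilpotent groups. It uses the same character theory and group theory, together with Barlak and Li's twisted version \cite{BL} of Tu's theorem on amenable groupoids.

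None of these ingredients is needed if one drops the assumption that $\pi$ is irreducible. One is then free to restrict $\pi$ to subgroups, and so to induct on the Hirsch number. The inductive step is a dichotomy. If $1-\pi(z)$ is a zero divisor for some central $z$ of infinite order, then its annihilator is an ideal that comes from the smaller group $G/\langle z\rangle$. If not, an averaging argument shows that $C^*_\pi(G)$ is built from the algebra of a smaller subgroup by crossed products by $\Z$, unless the center of $G$ has finite index. Apart from textbook facts, we quote only the basic permanence properties of the UCT from \cite{RS}. The result is Theorem \ref{thm:main}, which contains the theorem of Eckhardt and Gillaspy.

Eckhardt and McKenney \cite[after Theorem 4.5]{EM} raised the question of whether all quotients of nilpotent group C*-algebras satisfy the UCT. Corollary \ref{cor:countable} shows that they do for countable groups. We have not seen this statement for arbitrary quotients in the literature.

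Several of the ideas below are borrowed. The plan of reaching the UCT through crossed products by $\Z$ is that of \cite[Theorem 4.6]{EM} and \cite{EG}. An induction on the Hirsch number, with cases according to whether a central element of infinite order is killed, is used in \cite{EM} to bound nuclear dimension. Passing to the centralizer of an element of the second center goes back to Kirillov \cite{Kir}, and commutator calculations like those in Lemma \ref{lem:group} appear in \cite[Section 2]{EG} and \cite[Corollary 2.10]{Eck}. Finally, our averaging is modeled on the classical proof that irrational rotation algebras are simple (see \cite[Section VI.1]{Dav}).

\section{A nilpotent lemma}
We write $Z(G)$ for the center of $G$ and set $[x,g]=xgx^{-1}g^{-1}$. We use two standard facts about a finitely generated nilpotent group $G$ (see \cite[Chapter 1]{Segal}). First, every subgroup of $G$ is finitely generated. Second, the \emph{Hirsch number} $h(G)$, which counts the infinite factors in a subnormal series with cyclic factors, does not depend on the series and satisfies
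\[
h(G)=h(N)+h(G/N)\qquad\text{for all } N\trianglelefteq G.
\]

\begin{lemma}\label{lem:group}
Let $G$ be a finitely generated nilpotent group with $G/Z(G)$ infinite. Then there is an $x\in G$ such that $c(g)=[x,g]$ defines a homomorphism $c:G\to Z(G)$ with $c(G)\cong\Z^d$ for some $d\geq1$.
\end{lemma}

\begin{proof}
Let $Z_1\leq Z_2\leq\cdots$ be the upper central series of $\Gamma=G/Z(G)$, with $Z_1=Z(\Gamma)$. An element of $Z_{i+1}$ is determined modulo $Z_1$ by its commutators with a finite generating set of $\Gamma$, and these lie in $Z_i$. If $Z_1$ were finite, then every $Z_i$, and hence $\Gamma$, would therefore be finite. So $Z_1$ is an infinite finitely generated abelian group, and it contains an element $yZ(G)$ of infinite order.

Each $[y,g]$ is central in $G$. From $ygy^{-1}=[y,g]g$ we thus see that $g\mapsto[y,g]$ is a homomorphism and that $[y^m,g]=[y,g]^m$ for all $m\geq1$. Take $m$ to be the order of the torsion subgroup of $Z(G)$ and put $x=y^m$. Then $c$ is a homomorphism into $\{z^m:z\in Z(G)\}$, which is free abelian of finite rank. It is nontrivial because $x\notin Z(G)$.
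\end{proof}

\section{Main result}
Ideals are closed and two-sided. Up to isomorphism, the algebras $C^*_\pi(G)$ are exactly the nonzero quotients of $C^*(G)$. Our groups are countable and amenable, and nuclearity passes to ideals and quotients, so all of these algebras and their ideals are separable and nuclear (see \cite{BO}). For separable nuclear C*-algebras, Rosenberg and Schochet \cite{RS} proved the following (see also \cite[Section 3]{BBWW}).
\begin{enumerate}
\item[(U1)] Type I algebras satisfy the UCT.
\item[(U2)] If $I$ is an ideal of $A$ and two of $I$, $A$, $A/I$ satisfy the UCT, then so does the third.
\item[(U3)] The UCT passes to inductive limits of sequences.
\item[(U4)] The UCT passes to crossed products by $\Z$.
\end{enumerate}
We call a central element $w$ of a C*-algebra $A$ a \emph{zero divisor} if $wb=0$ for some nonzero $b\in A$.

\begin{lemma}\label{lem:crossed}
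Let $G$, $x$, $c$ and $d$ be as in Lemma \ref{lem:group}, and set $K=\ker(c)$. Let $\pi$ be a unitary representation of $G$ such that, for each $g\in G\setminus K$, the element $1-\pi(c(g))$ is not a zero divisor in $C^*_\pi(G)$. Then
\[
C^*_\pi(G)\cong C^*_\pi(K)\rtimes\Z\rtimes\cdots\rtimes\Z\qquad(d\text{ times}).
\]
\end{lemma}

\begin{proof}
Fix a finite set $S\subseteq G$ and scalars $\alpha_g\in\C$ for $g\in S$, and put
\[
a=\sum_{g\in S}\alpha_g\pi(g),\qquad
a_0=\sum_{g\in S\cap K}\alpha_g\pi(g),\qquad
w=\prod_{g\in S\setminus K}\big(1-\pi(c(g))\big).
\]
We claim that $\|a_0\|\leq\|a\|$. Let $\rho$ be an irreducible representation of $C^*_\pi(G)$ with $\rho(w)\neq0$. By Schur's lemma, $\rho(\pi(c(g)))$ is a scalar $\lambda_g\in\T$. We have $\lambda_g=1$ for $g\in K$, while $\lambda_g\neq1$ for $g\in S\setminus K$ because $\rho(w)\neq0$. Since $x^kgx^{-k}=c(g)^kg$,
\[
\frac1n\sum_{k=1}^n\rho\big(\pi(x)^ka\,\pi(x)^{-k}\big)
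=\sum_{g\in S}\Big(\frac1n\sum_{k=1}^n\lambda_g^k\Big)\alpha_g\,\rho(\pi(g))
\longrightarrow\rho(a_0)
\]
in norm as $n\to\infty$. Hence $\|\rho(a_0)\|\leq\|a\|$. If $b\in C^*_\pi(G)$ is nonzero, then $wb\neq0$ by hypothesis, so some irreducible $\rho$ has $\rho(w)\rho(b)\neq0$. The direct sum of the irreducible representations with $\rho(w)\neq0$ is therefore injective, hence isometric, and the claim follows.

By the claim, there is a well-defined linear contraction $E:C^*_\pi(G)\to C^*_\pi(K)$ that fixes $\pi(g)$ for $g\in K$ and sends $\pi(g)$ to $0$ for $g\notin K$. Say that $E$ is \emph{faithful} on a C*-subalgebra if it kills no nonzero positive element of that subalgebra.

The rest is the usual way of recognizing a crossed product. Since $G/K\cong\Z^d$, there are normal subgroups $K=G_0\leq G_1\leq\cdots\leq G_d=G$ with $G_{i+1}/G_i\cong\Z$. Put $A_i=C^*_\pi(G_i)$. The map $E$ is the identity on $A_0$, so it is faithful there. Suppose that it is faithful on $A_i$, where $i<d$, and let $t\in G_{i+1}$ generate $G_{i+1}/G_i$. Form the crossed product $A_i\rtimes\Z$ by $\operatorname{Ad}\pi(t)$, with implementing unitary $u$. Let
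\[
q:A_i\rtimes\Z\to A_{i+1}
\]
be the surjective $*$-homomorphism that fixes $A_i$ and sends $u$ to $\pi(t)$, and let $F:A_i\rtimes\Z\to A_i$ be the canonical conditional expectation, which is faithful \cite[Proposition 4.1.9 and Section 4.2]{BO}.

We have $E\circ q=E\circ F$. Indeed, for $g\in G_i$ both maps send $\pi(g)$ to $E(\pi(g))$, and both kill $\pi(g)u^n$ when $n\neq0$, since then $gt^n\notin K$. Consequently
\[
E(q(b))=E(F(b))\neq0\qquad\text{for every nonzero positive } b\in A_i\rtimes\Z.
\]
This shows both that $q$ is an isomorphism and that $E$ is faithful on $A_{i+1}$. The lemma follows by induction on $i$.
\end{proof}

\begin{theorem}\label{thm:main}
If $G$ is a finitely generated nilpotent group, then $C^*_\pi(G)$ satisfies the UCT for every unitary representation $\pi$ of $G$, and in particular for every irreducible one.
\end{theorem}

\begin{proof}
We induct on $h(G)$. Put $A=C^*_\pi(G)$. If $G/Z(G)$ is finite, then by Schur's lemma the image of $A$ in any irreducible representation has dimension at most $|G/Z(G)|$. So $A$ is Type I and (U1) applies. This covers the case $h(G)=0$. From now on we assume that $G/Z(G)$ is infinite and that the theorem holds for all groups of smaller Hirsch number.

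Since $A$ is separable, any chain of ideals of $A$ contains an increasing sequence whose union has the same closure. By (U3) and Zorn's lemma, there is an ideal $I$ that is maximal among the ideals of $A$ satisfying the UCT. By (U2), no nonzero ideal of $A/I$ satisfies the UCT, and it is enough to prove the UCT for $A/I$. As $A/I$ is again a quotient of $C^*(G)$, we may assume that
\begin{equation}\label{eq:noideal}
\text{no nonzero ideal of $A$ satisfies the UCT.}
\end{equation}

Let $z\in Z(G)$ have infinite order. The central element $v=1-\pi(z)$ gives two ideals
\[
J=\{b\in A:vb=0\}\qquad\text{and}\qquad L=\overline{vA}.
\]
Since $JL=0$ we have $J\cap L=0$, so there is an exact sequence
\[
0\longrightarrow J\longrightarrow A/L\longrightarrow A/(J+L)\longrightarrow0.
\]
Both $A/L$ and $A/(J+L)$ are quotients of $C^*(G/\langle z\rangle)$, and $h(G/\langle z\rangle)=h(G)-1$. By the inductive hypothesis and (U2), the ideal $J$ satisfies the UCT. Hence $J=0$ by \eqref{eq:noideal}; that is, $1-\pi(z)$ is not a zero divisor.

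Now take $c$ and $d$ from Lemma \ref{lem:group} and let $K=\ker(c)$. For $g\notin K$ the element $c(g)$ is central of infinite order, so Lemma \ref{lem:crossed} applies and gives
\[
A\cong C^*_\pi(K)\rtimes\Z\rtimes\cdots\rtimes\Z.
\]
Since $h(K)=h(G)-d<h(G)$, the algebra $C^*_\pi(K)$ satisfies the UCT. By (U4), so does $A$.
\end{proof}

\begin{corollary}\label{cor:countable}
Let $G$ be a countable group whose finitely generated subgroups are nilpotent. Then every quotient and every ideal of $C^*(G)$ satisfies the UCT.
\end{corollary}

\begin{proof}
Write $G$ as an increasing union of finitely generated subgroups $G_n$. For any unitary representation $\pi$, the algebra $C^*_\pi(G)$ is the inductive limit of the algebras $C^*_\pi(G_n)$, so it satisfies the UCT by Theorem \ref{thm:main} and (U3). The statement about ideals then follows from (U2).
\end{proof}

As in \cite{EG}, the UCT combines with known results to give classification. A finite dimensional irreducible representation generates a matrix algebra, so we state only the other case.

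\begin{corollary}[Eckhardt and Gillaspy]
If $\pi$ is an infinite dimensional irreducible representation of a finitely generated nilpotent group $G$, then the Elliott invariant determines $C^*_\pi(G)$ among the unital, separable, simple, infinite dimensional C*-algebras that have finite nuclear dimension and satisfy the UCT.
\end{corollary}

\begin{proof}
The algebra $C^*_\pi(G)$ is simple by \cite{MR}, has finite nuclear dimension by \cite{EM}, and satisfies the UCT by Theorem \ref{thm:main}. It therefore belongs to the stated class, whose members are determined by their Elliott invariants \cite[Corollary D]{TWW}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} S. Barlak and X. Li, \emph{Cartan subalgebras and the UCT problem}, Adv. Math. \textbf{316} (2017), 748--769.

\bibitem{BBWW} N. P. Brown, S. L. Browne, R. Willett and J. Wu, \emph{The UCT problem for nuclear C*-algebras}, Rocky Mountain J. Math. \textbf{52} (2022), 817--827.

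\bibitem{BO} N. P. Brown and N. Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, American Mathematical Society, 2008.

\bibitem{CM} A. L. Carey and W. Moran, \emph{Characters of nilpotent groups}, Math. Proc. Cambridge Philos. Soc. \textbf{96} (1984), 123--137.

\bibitem{Dav} K. R. Davidson, \emph{C*-algebras by example}, Fields Institute Monographs 6, American Mathematical Society, 1996.

\bibitem{Eck} C. Eckhardt, \emph{C*-algebras generated by representations of virtually nilpotent groups}, arXiv:2307.08841.

\bibitem{EG} C. Eckhardt and E. Gillaspy, \emph{Irreducible representations of nilpotent groups generate classifiable C*-algebras}, M\"unster J. Math. \textbf{9} (2016), 253--261; arXiv:1510.05469.

\bibitem{EM} C. Eckhardt and P. McKenney, \emph{Finitely generated nilpotent group C*-algebras have finite nuclear dimension}, J. Reine Angew. Math. \textbf{738} (2018), 281--298; arXiv:1409.4056.

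\bibitem{Howe} R. E. Howe, \emph{On representations of discrete, finitely generated, torsion-free, nilpotent groups}, Pacific J. Math. \textbf{73} (1977), 281--305.

\bibitem{Kir} A. A. Kirillov, \emph{Unitary representations of nilpotent Lie groups}, Uspekhi Mat. Nauk \textbf{17} (1962), no.~4, 57--110.

\bibitem{MR} C. C. Moore and J. Rosenberg, \emph{Groups with $T_1$ primitive ideal spaces}, J. Funct. Anal. \textbf{22} (1976), 204--224.

\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{Segal} D. Segal, \emph{Polycyclic groups}, Cambridge Tracts in Mathematics 82, Cambridge University Press, 1983.

\bibitem{TWW} A. Tikuisis, S. White and W. Winter, \emph{Quasidiagonality of nuclear C*-algebras}, Ann. of Math. (2) \textbf{185} (2017), 229--284.

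\end{thebibliography}

\end{document}
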